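\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{ex}[subsection]{Example}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\gl}{\lambda}
\newcommand{\gm}{\mu}
\newcommand{\gn}{\nu}
\newcommand{\go}{\omega}
\newcommand{\gt}{\tau}
\newcommand{\vp}{\varpi}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title[Symplectic Littlewood-Richardson Coefficients]{Symplectic Littlewood-Richardson Coefficients\\ and the Knutson-Tao Conjecture}
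\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the saturation conjecture that Knutson and Tao proposed for
arbitrary semisimple groups. It fails for $\Sp_{2n}$ whenever $n\geq 4$, and
it cannot be repaired by requiring the sum of the weights to lie in a smaller
lattice of finite index. We identify the parity obstruction responsible, and
prove that on each face of the tensor cone it is the only obstruction, apart
from an explicit neighborhood of finitely many walls.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{s.introduction}

A Littlewood-Richardson rule writes a structure constant as a sum of positive
terms. Such rules were given for the equivariant cohomology of the
Grassmannian by Knutson and Tao \cite{Kn-Ta2}, Kreiman \cite{Kr}, and Molev
\cite{Mo}, and for tensor products of representations of any semisimple group
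by Littelmann \cite{Li} and by Berenstein and Zelevinsky \cite{Be-Ze}. One
then wants to know when the sum is empty. For $\GL_n$ the answer rests on the
saturation theorem of Knutson and Tao \cite{Kn-Ta1}: a coefficient is nonzero
as soon as it becomes nonzero after its weights are multiplied by a common
positive integer. Anderson, Richmond, and Yong \cite{An-Ri-Yo} extended this
to the equivariant coefficients.

For the symplectic group the corresponding statement is false, even when the
sum of the weights lies in the root lattice \cite{El}. In \cite{Kn-Ta1},
Knutson and Tao conjectured that it becomes true, for every semisimple group,
if the sum is required to lie in a certain smaller lattice. Kapovich and
Millson \cite{Ka-Mi} determined all nonzero coefficients for $\Sp_4$, and
their answer agrees with the conjecture. For $\Sp_{2n}$, Belkale and Kumar
\cite{Be-Ku} proved the case in which each of the weights is divisible by $2$,
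and Sam \cite{Sa} gave a second proof. As far as we know, the conjecture has
remained open.

We show that it is false for $\Sp_{2n}$, $n\geq 4$, and that it remains false
for every choice of lattice of finite index. We then prove a criterion to take
its place. The criterion consists of the usual linear inequalities and a
parity condition on subquotients of $\bC^{2n}$. It is necessary for all
weights. It is sufficient when each of finitely many linear forms in the
weights is either zero or at least $n(2n-1)$. Zero values are allowed, so the
criterion applies to singular weights and on the boundary of the tensor cone,
which is where the counterexamples lie. We also show that the bound cannot be
made independent of $n$.

\section{Statement of Results}\label{s.results}

Let $V=\bC^{2n}$, with symplectic form $\go$, and let $G=\Sp(V)$. Denote by
$\cP_n$ the set of partitions $\gl=(\gl_1\geq\cdots\geq\gl_n\geq0)$, and put
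$\gl_{n+1}=0$. Exponents indicate repeated parts. The fundamental weights are
$\vp_h=(1^h)$, and $\vp_0=0$.

\subsection{Defining the Coefficients $c_\gt$}

For $\gl\in\cP_n$, let $V_\gl$ be the irreducible representation of $G$ with
highest weight $\gl$. For $\gt=(\gl^1,\ldots,\gl^m)\in\cP_n^m$, define
\begin{equation*}
c_\gt=\dim\,(V_{\gl^1}\otimes\cdots\otimes V_{\gl^m})^G,
\qquad |\gt|=|\gl^1|+\cdots+|\gl^m|.
\end{equation*}
Each $V_\gn$ is self-dual, so $c_{(\gl,\gm,\gn)}$ is the multiplicity of
$V_\gn$ in $V_\gl\otimes V_\gm$. Tuples are added and scaled entry by entry.
We say that $\gt$ lies in the \textbf{tensor cone} if $c_{N\gt}\neq0$ for some
$N\geq1$.

\subsection{The Knutson-Tao Conjecture}

\begin{conj}[Knutson-Tao \cite{Kn-Ta1}]\label{j.kt}
Let $\gl,\gm,\gn$ be dominant weights of a connected complex semisimple group
with maximal torus $T$. Suppose that $V_{N\gl}\otimes V_{N\gm}\otimes
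V_{N\gn}$ has a nonzero invariant for some $N\geq1$, and that the character
$\gl+\gm+\gn$ is trivial on every element of $T$ whose centralizer is
semisimple. Then $V_\gl\otimes V_\gm\otimes V_\gn$ has a nonzero invariant.
\end{conj}

In $\Sp_{2n}$, an element of $T$ has semisimple centralizer exactly when all
of its eigenvalues are $\pm1$. Thus the second hypothesis says that
$\gl+\gm+\gn\in2\bZ^n$. Our first main result is the following.

\begin{thm}\label{t.counterexample}
Let $n\geq4$ and $q\geq1$, and let $\gt=(\gl,\gm,\gn)$, where
\begin{equation*}
\gl=((2q)^{n-3},\,q,\,1,\,1),\quad
\gm=(3q,\,3q,\,q^{n-3},\,q-1),\quad
\gn=((3q)^{n-2},\,3q-1,\,2q).
\end{equation*}
Then $\gl+\gm+\gn\in q\bZ^n$, and $c_{N\gt}\neq0$ if and only if $N$ is even.
\end{thm}

Every sublattice of finite index in $\bZ^n$ contains some $q\bZ^n$, so we
obtain

\begin{cor}\label{c.kt_false}
Conjecture \ref{j.kt} is false for $\Sp_{2n}$, $n\geq4$. It remains false if
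$\gl+\gm+\gn$ is required to lie in any prescribed sublattice of finite index
of the weight lattice.
\end{cor}

\begin{ex}
Let $n=4$ and $q=2$. Then $\gl=(4,2,1,1)$, $\gm=(6,6,2,1)$, and
$\gn=(6,6,5,4)$, with sum $(16,14,8,6)$. For $\Sp_8$, the representation
$V_{2\gn}$ occurs in $V_{2\gl}\otimes V_{2\gm}$, but $V_\gn$ does not occur in
$V_\gl\otimes V_\gm$.
\end{ex}

\subsection{A Criterion for $c_\gt$ to be Nonzero}

Let $\cC$ be the set of all columns of the $m$ Young diagrams of $\gt$, and
let $h(c)$ be the length of $c\in\cC$. A \textbf{configuration} is an
$m$-tuple of flags $E^i_1\subset\cdots\subset E^i_n$ of isotropic subspaces of
$V$, with $\dim E^i_h=h$. Given a configuration, put $F_c=E^i_{h(c)}$ for each
column $c$ of $\gl^i$.

Let $M=U/U'$, where $U'\subset U\subset V$ are subspaces. Denote by $F_c(M)$
and $H_c(M)$ the images in $M$ of $F_c\cap U$ and $F_c^\perp\cap U$
respectively. The \textbf{degree} and the \textbf{size} of $M$ are
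\begin{equation}\label{e.degree}
\deg M=\sum_{c\in\cC}\bigl(\dim F_c(M)+\dim H_c(M)-\dim M\bigr),\qquad
|M|=\sum_{c\in\cC}\dim F_c(M).
\end{equation}
We call $M$ \textbf{symplectic} if it has a nondegenerate alternating form for
which $H_c(M)$ is the orthogonal complement of $F_c(M)$ for every $c$. For
example, $V$ is symplectic, of degree $0$ and size $|\gt|$.

\begin{defn}\label{d.main}
Let $B=n(2n-1)$. With respect to $\gt$, a configuration is
\begin{itemize}
\item \textbf{semistable} if $\deg U\leq0$ for every subspace $U\subset V$;
\item \textbf{obstructed} if there are subspaces $U'\subset U$, both of degree
$0$, such that $U/U'$ is symplectic and has odd size;
\item \textbf{wide} if none of the integers $\gl^i_h-\gl^i_{h+1}$, and none of
the integers $-\deg U$ for $U\subset V$, lies strictly between $0$ and $B$.
\end{itemize}
\end{defn}

Configurations form an irreducible variety, in which each of these properties
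defines a constructible set. It therefore makes sense to ask whether the
\emph{general} configuration has the property. The degree of $U$ is a linear
form in $\gt$ which depends only on the dimensions of the intersections of $U$
with the $E^i_h$ and the $(E^i_h)^\perp$. Only finitely many such forms occur.

\begin{prop}\label{p.necessary}
If $c_\gt\neq0$, then the general configuration is semistable and
unobstructed.
\end{prop}

Taking $U'=0$ and $U=V$ recovers the root lattice condition, that $|\gt|$ be
even. Our second main result is the converse of Proposition \ref{p.necessary}
in the wide case.

\begin{thm}\label{t.criterion}
Suppose that the general configuration is wide. Then $c_\gt\neq0$ if and only
if the general configuration is semistable and unobstructed.
\end{thm}

For $N\geq B$, every configuration is wide with respect to $N\gt$. This gives
a statement about all points of the tensor cone, with a bound that depends
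neither on the weights nor on their number.

\begin{cor}\label{c.stretch}
Let $\gt$ lie in the tensor cone. If the general configuration is obstructed,
then $c_{N\gt}=0$ for every odd $N$. Otherwise $c_{N\gt}\neq0$ for every
$N\geq n(2n-1)$.
\end{cor}

The criterion explains the failure of Conjecture \ref{j.kt}. The hypothesis
$\gl+\gm+\gn\in2\bZ^n$ controls the parity of $\gl_i+\gm_j+\gn_k$ when
$i=j=k$. A symplectic subquotient, however, may draw on different rows of the
three diagrams. In Theorem \ref{t.counterexample} there is one of size
$\gl_n+\gm_1+\gn_1=6q+1$.

\subsection{Weights Close to a Wall}

When the general configuration is not wide, further conditions appear. The
following one is modeled on Tutte's condition for a graph to have a perfect
matching \cite{Tu}.

\begin{prop}\label{p.tutte}
Suppose that $c_\gt\neq0$, and take a general configuration. Let
$V=V_1\oplus\cdots\oplus V_r$ be an orthogonal decomposition. Then
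\begin{equation*}
\#\{j:|V_j|\text{ is odd}\}\leq|\gt|-|V_1|-\cdots-|V_r|.
\end{equation*}
\end{prop}

We use it to show that the bound in Corollary \ref{c.stretch} must grow at
least linearly with $n$.

\begin{prop}\label{p.threshold}
Let $n\geq3$ be odd, and let
$\gt=\bigl((n^n),\,(n+1,n^{n-1}),\,(2n-1,2n-3,\ldots,1)\bigr)$. Then
$c_{n\gt}\neq0$, so the general configuration is semistable and unobstructed.
Nevertheless $c_{N\gt}=0$ for every odd $N<n$.
\end{prop}

We do not obtain a complete criterion in the non-wide case, and we do not
determine the best bound in Corollary \ref{c.stretch}. We also leave
Conjecture \ref{j.kt} undecided for $\Sp_6$.

\subsection{Relation to Earlier Results}

The parity obstruction for two rectangular weights of $\Sp_4$ appears in
\cite{Ka-Mi}. Theorem \ref{t.counterexample} moves this obstruction along a
face of the tensor cone until the sum of the weights no longer detects it.
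Coefficients on regular faces are known to reduce to a Levi subgroup
\cite{Ro}; we prove directly the vanishing that we need.

Pfaffian invariants were applied to symplectic saturation by Sam \cite{Sa},
and Lemma \ref{l.pfaffian} is an elementary version of that idea. In Lemma
\ref{l.dimension} we sort the solutions of a general linear system by the
subspace they span, and then count dimensions. This method is due to Schofield
\cite{Sc} and Crawley-Boevey \cite{Cr} for quivers, and Popa \cite{Po} used a
count of the same kind to obtain effective bounds for theta functions. The
additional feature here is that our linear system is symmetric. This makes some
of its equations redundant, and we show that the redundancies are alternating
forms.

The remaining sections are arranged as follows. Section \ref{s.marked}
introduces marked spaces and an operator which detects invariants. Section
\ref{s.necessary} proves Propositions \ref{p.necessary} and \ref{p.tutte}, and
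Section \ref{s.criterion} proves Theorem \ref{t.criterion} and Corollary
\ref{c.stretch}. The two lemmas on which these arguments rest are proved in
Sections \ref{s.proof_pfaffian} and \ref{s.proof_dimension}. Section
\ref{s.examples} proves Theorem \ref{t.counterexample} and Proposition
\ref{p.threshold}.

\section{Invariants and Marked Spaces}\label{s.marked}

An \textbf{invariant of weight $\gt$} is a $G$-invariant linear form on
$\bigotimes_{c\in\cC}\Lambda^{h(c)}V$. A configuration determines the line
$\bigotimes_c\Lambda^{h(c)}F_c$ in this space, and we say that an invariant is
\textbf{nonzero at the configuration} if it does not vanish on this line.

For a single diagram $\gl^i$, these lines form the orbit of a highest weight
line, so they span a copy of $V_{\gl^i}$. Since the $m$ flags vary
independently, the lines of all configurations span
$V_{\gl^1}\otimes\cdots\otimes V_{\gl^m}$. By complete reducibility,
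$c_\gt\neq0$ if and only if some invariant of weight $\gt$ is nonzero at some
configuration. It is then nonzero at the general one. The columns of
$\gt+\gt'$ are those of $\gt$ together with those of $\gt'$, so multiplying
invariants gives the well-known implication
\begin{equation}\label{e.semigroup}
c_\gt\neq0\text{ and }c_{\gt'}\neq0\implies c_{\gt+\gt'}\neq0.
\end{equation}

A \textbf{marked space} is a finite-dimensional vector space $M$ with two
subspaces $F_c(M)$ and $H_c(M)$ for each $c\in\cC$. A subspace of $M$ is
marked by taking intersections, and a quotient by taking images. By the modular
law, the two resulting ways of marking a subquotient agree. Degree, size, and
the term symplectic are defined as in Section \ref{s.results}. For $U\subset
M$ we have
\begin{equation}\label{e.additive}
\deg M=\deg U+\deg M/U.
\end{equation}
We call $M$ \textbf{stable} if $M\neq0$, $\deg M=0$, and $\deg U<0$ for every
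subspace $U$ other than $0$ and $M$.

Let $X$ be the vector space of symmetric matrices $x=(x_{cd})_{c,d\in\cC}$.
For $x\in X$, define
\begin{equation*}
D_x(M):\bigoplus_{c\in\cC}F_c(M)\longrightarrow\bigoplus_{c\in\cC}M/H_c(M),
\qquad (s_c)_c\longmapsto\Bigl(\sum_{d\in\cC}x_{cd}s_d \bmod H_c(M)\Bigr)_c.
\end{equation*}
The dimension of the source minus that of the target is $\deg M$.

\begin{lem}\label{l.operator}
Let $M$ be a marked space, $U\subset M$, and $x\in X$.

\noindent (i) $\ker D_x(U)\subset\ker D_x(M)$.

\noindent (ii) If $\deg U=\deg M=0$, then $D_x(M)$ is invertible if and only
if $D_x(U)$ and $D_x(M/U)$ are invertible.

\noindent (iii) If $M$ is symplectic, with form $a$, then $\ker D_x(M)$ is the
radical of the alternating form
\begin{equation*}
\Omega_x(s,s')=\sum_{c,d\in\cC}x_{cd}\,a(s_c,s'_d)
\end{equation*}
on $\bigoplus_cF_c(M)$. In particular, $\dim\ker D_x(M)\equiv|M|\pmod 2$.
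\end{lem}

\begin{proof}
For each $c$ there are exact sequences
\begin{gather*}
0\to F_c(U)\to F_c(M)\to F_c(M/U)\to0,\\
0\to U/H_c(U)\to M/H_c(M)\to (M/U)/H_c(M/U)\to0.
\end{gather*}
Their direct sums are compatible with $D_x$. Hence $D_x(M)$ is block
triangular, with diagonal blocks $D_x(U)$ and $D_x(M/U)$. This gives (i). It
also gives (ii), since in that case both blocks are square.

In (iii), $\Omega_x$ is alternating because $x$ is symmetric and $a$ is
alternating. A vector $s'$ is in its radical exactly when $\sum_dx_{cd}s'_d$
is orthogonal to $F_c(M)$ for every $c$, that is, when $D_x(M)s'=0$. The rank
of an alternating form is even, and the congruence follows.
\end{proof}

The operator $D_x$ is related to invariants by the following lemma, which is
proved in Section \ref{s.proof_pfaffian}.

\begin{lem}\label{l.pfaffian}
Mark $V$ by a configuration. Some invariant of weight $\gt$ is nonzero at this
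configuration if and only if $D_x(V)$ is invertible for some $x\in X$.
\end{lem}

\section{Proofs of the Necessary Conditions}\label{s.necessary}

Suppose that $c_\gt\neq0$, and take a general configuration. By Lemma
\ref{l.pfaffian}, we can choose $x$ so that $D_x(V)$ is invertible.

\begin{proof}[Proof of Proposition \ref{p.necessary}]
For every $U\subset V$, the map $D_x(U)$ is injective by Lemma
\ref{l.operator}(i). Hence $\deg U\leq0$. If $U'\subset U$ both have degree
$0$, then two applications of Lemma \ref{l.operator}(ii) show that $D_x(U/U')$
is invertible. If moreover $U/U'$ is symplectic, then its size is even by
Lemma \ref{l.operator}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.tutte}]
The form $\Omega_x$ is nondegenerate on $S=\bigoplus_cF_c$, which has dimension
$|\gt|$. The subspaces $S_j=\bigoplus_c(F_c\cap V_j)$ are independent and
mutually orthogonal, and $\dim S_j=|V_j|$. Each $S_j$ of odd dimension has a
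nonzero radical. Thus the radical of $S'=\bigoplus_jS_j$ has dimension at
least the number of odd $|V_j|$. This radical lies in the orthogonal
complement of $S'$ in $S$, which has dimension $|\gt|-\sum_j|V_j|$.
\end{proof}

\section{Proof of the Criterion}\label{s.criterion}

Let $M$ be a marked space, and let
\begin{equation*}
\delta(M)=\min_{x\in X}\dim\ker D_x(M).
\end{equation*}
The minimum is attained on a dense open subset of $X$. Let $Y$ be the variety
of pairs $(U,a)$, where $U$ is a nonzero subspace of $M$ and $a$ is an
alternating form on $U$, possibly zero. If $\dim M=k$, then the pairs with
$\dim U=u$ form a variety of dimension
$u(k-u)+\binom u2=\binom k2-\binom{k-u}2$. Therefore
\begin{equation}\label{e.dimY}
\dim Y\leq\binom{\dim M}{2}.
\end{equation}
Define
\begin{equation*}
r(U,a)=\sum_{c\in\cC}\rank\bigl(a:F_c(U)\times H_c(U)\to\bC\bigr).
\end{equation*}
For $f\in\bZ$, let $Y_f\subset Y$ be the constructible set on which
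$\deg U-r(U,a)=f$. The main step in our proof is the following estimate, which
is proved in Section \ref{s.proof_dimension}.

\begin{lem}\label{l.dimension}
If $\delta(M)>0$, then $\delta(M)\leq\dim Y_f+f$ for some $f$ with
$Y_f\neq\emptyset$.
\end{lem}

Denote by $A(M)$ the vector space of alternating forms $a$ on $M$ such that
$a(F_c(M),H_c(M))=0$ for all $c$.

\begin{lem}\label{l.stable}
Let $M$ be stable. Then $\dim A(M)\leq1$, and if $A(M)\neq0$, then $M$ is
symplectic.
\end{lem}

\begin{proof}
Let $a\in A(M)$ be nonzero, with radical $R\neq M$. The subspaces $F_c(M/R)$
and $H_c(M/R)$ are orthogonal under a nondegenerate form on $M/R$. Hence every
term in the sum (\ref{e.degree}) for $\deg M/R$ is at most $0$. By
(\ref{e.additive}), $\deg R\geq0$, and stability forces $R=0$. Since $\deg
M=0$, every term in the sum is then equal to $0$. Thus $H_c(M)$ is the full
orthogonal complement of $F_c(M)$, and $M$ is symplectic.

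We have shown that the determinant does not vanish at any nonzero element of
$A(M)$. It is a homogeneous polynomial of positive degree, so $\dim
A(M)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.criterion}]
One direction is Proposition \ref{p.necessary}. For the other, fix any
configuration which is wide, semistable, and unobstructed. Choose a chain
$0=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_l=V$ of subspaces of degree
$0$ which cannot be refined. Let $M=U_j/U_{j-1}$. We claim that $\delta(M)=0$.

By (\ref{e.additive}), a subspace $U\subset M$ has the same degree as its
preimage in $U_j$. If $U\neq0,M$, then this degree is negative, by
semistability and the choice of the chain. Thus $M$ is stable. By wideness,
$\deg U\leq-B$ for all such $U$.

The $\gl^i_h-\gl^i_{h+1}$ columns of $\gl^i$ of length $h$ all mark $M$ in the
same way, so they contribute equally to $r(M,a)$. By wideness again, $r(M,a)$
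is either $0$ or at least $B$. Consequently $Y_0=\{M\}\times A(M)$, and every
other nonempty $Y_f$ has $f\leq-B$. For the latter, (\ref{e.dimY}) gives
\begin{equation*}
\dim Y_f+f\leq\binom{2n}{2}-B=0.
\end{equation*}

Suppose that $\delta(M)>0$. Then $\delta(M)\leq\dim A(M)$ by Lemma
\ref{l.dimension}. By Lemma \ref{l.stable}, $M$ is symplectic and
$\delta(M)=1$. By Lemma \ref{l.operator}(iii), $|M|$ is odd. This contradicts
the assumption that the configuration is unobstructed, and proves the claim.

Hence for general $x$, all of the square matrices $D_x(U_j/U_{j-1})$ are
invertible. By Lemma \ref{l.operator}(ii), so is $D_x(V)$. Lemma
\ref{l.pfaffian} now gives $c_\gt\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.stretch}]
Passing from $\gt$ to $N\gt$ repeats every column $N$ times. This multiplies
all degrees and sizes by $N$, and does not change which subquotients are
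symplectic. Thus semistability is unaffected, and a configuration is
obstructed for $N\gt$ if and only if $N$ is odd and it is obstructed for
$\gt$. The first assertion now follows from Proposition \ref{p.necessary}.
The same proposition shows that the general configuration is semistable, since
$\gt$ is in the tensor cone. For $N\geq B$ it is wide with respect to $N\gt$,
and the second assertion follows from Theorem \ref{t.criterion}.
\end{proof}

\section{Proof of Lemma \ref{l.pfaffian}}\label{s.proof_pfaffian}

If $|\gt|$ is odd, then $-1\in G$ acts by $-1$ on
$\bigotimes_c\Lambda^{h(c)}V$, so all invariants are zero. In this case
$D_x(V)$ is never invertible, by Lemma \ref{l.operator}(iii). We may thus
assume that $|\gt|$ is even.

Order the boxes of the diagrams of $\gt$, write $c(b)$ for the column of box
$b$, and attach to $b$ a variable vector $v_b\in V$. An invariant of weight
$\gt$ is the same thing as a $G$-invariant multilinear function of the $v_b$
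which is alternating within each column. For a perfect matching $\pi$ of the
boxes, put
\begin{equation*}
t_\pi=\sgn(\pi)\prod_{\{b<b'\}\in\pi}\go(v_b,v_{b'}),\qquad
x^\pi=\prod_{\{b<b'\}\in\pi}x_{c(b)c(b')},
\end{equation*}
where $\sgn(\pi)$ is the sign of $\pi$ in the expansion of a Pfaffian. Then
\begin{equation}\label{e.pfaffian}
\Pf\bigl[x_{c(b)c(b')}\,\go(v_b,v_{b'})\bigr]_{b,b'}=\sum_\pi x^\pi t_\pi.
\end{equation}

By the first fundamental theorem for the symplectic group \cite{We}, the
$t_\pi$ span the $G$-invariant multilinear functions of the $v_b$. Let $K$ be
the group of permutations of the boxes which preserve each column. The
invariants of weight $\gt$ are then spanned by the antisymmetrizations of the
$t_\pi$ over $K$.

Permuting the vectors by $\sigma$ takes $t_\pi$ to
$\sgn(\sigma)t_{\sigma\pi}$. So the antisymmetrization of $t_\pi$ is
$\sum_{\sigma\in K}t_{\sigma\pi}$. The monomial $x^\pi$ records how many pairs
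of $\pi$ join any two given columns, equal or not. Hence two matchings have
the same monomial if and only if they lie in the same $K$-orbit. It follows
that $\sum_{\sigma\in K}t_{\sigma\pi}$ is a positive multiple of the
coefficient of $x^\pi$ in (\ref{e.pfaffian}). Thus the coefficients of
(\ref{e.pfaffian}), viewed as a polynomial on $X$, span the invariants of
weight $\gt$.

Now let the vectors in each column $c$ be a basis of $F_c$. The matrix in
(\ref{e.pfaffian}) becomes the Gram matrix of $\Omega_x$. Therefore some
invariant is nonzero at the configuration if and only if $\Omega_x$ is
nondegenerate for some $x$. By Lemma \ref{l.operator}(iii), this holds if and
only if $D_x(V)$ is invertible for some $x$. \qed

\section{Proof of Lemma \ref{l.dimension}}\label{s.proof_dimension}

Let $S=\bigoplus_cF_c(M)$. For nonzero $s=(s_c)\in S$, let $U_s\subset M$ be
the span of the $s_c$, and define the vector spaces
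\begin{align*}
X_s&=\{x\in X: D_x(M)s=0\},\\
A_s&=\{a\in\Lambda^2U_s^*: a(s_c,H_c(U_s))=0\text{ for all }c\in\cC\}.
\end{align*}
We first count the independent equations which define $X_s$.

\begin{lem}\label{l.codim}
$\displaystyle \dim X-\dim X_s=\sum_{c\in\cC}\dim U_s/H_c(U_s)-\dim A_s$.
\end{lem}

\begin{proof}
Write $U=U_s$ and $u=\dim U$. Consider the linear map $X\to U^{\cC}$ which
sends $x$ to the tuple $y$ with $y_c=\sum_dx_{cd}s_d$. We claim that its image
is
\begin{equation*}
Z=\Bigl\{y\in U^{\cC}:\sum_cs_c\wedge y_c=0\text{ in }\Lambda^2U\Bigr\}.
\end{equation*}
To see this, regard $s$ as a surjection $\bC^{\cC}\to U$ and $x$ as a
symmetric tensor in $\bC^{\cC}\otimes\bC^{\cC}$. Then $y=(s\otimes1)x$, and
$Z$ consists of the $y\in U\otimes\bC^{\cC}$ for which $(1\otimes s)y$ is
symmetric. Choose bases in which $s$ is the projection onto the first $u$
coordinates. The claim then says that a matrix with $u$ rows can be extended
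downward to a symmetric matrix if and only if its leftmost $u\times u$ block is
symmetric, which is clear.

The space $X_s$ is the kernel of the composite
$X\to Z\to\bigoplus_cU/H_c(U)$. The dual of the cokernel of this composite
consists of the linear forms on $U^{\cC}$ which vanish on $Z$ and on
$\bigoplus_cH_c(U)$. By the definition of $Z$, the forms vanishing on $Z$ are
\begin{equation*}
y\longmapsto\sum_ca(s_c,y_c),\qquad a\in\Lambda^2U^*.
\end{equation*}
The form determines $a$, since the $s_c$ span $U$. It vanishes on
$\bigoplus_cH_c(U)$ if and only if $a\in A_s$. So the cokernel has dimension
$\dim A_s$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.dimension}]
Since $\delta(M)>0$, the variety of pairs $(x,s)$ with $s\neq0$ and $x\in X_s$
maps onto $X$, with all fibers of dimension at least $\delta(M)$. Its
dimension is therefore at least $\dim X+\delta(M)$.

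Partition $S\setminus\{0\}$ into finitely many irreducible locally closed
sets, on each of which the dimensions of $U_s$, $A_s$, and all $F_c(U_s)$ and
$H_c(U_s)$ are constant. By Lemma \ref{l.codim}, $\dim X_s$ is also constant on
each of them. For one of these sets $S'$ we must have
$\dim S'+\dim X_s\geq\dim X+\delta(M)$. That is, for $s\in S'$,
\begin{equation}\label{e.first_count}
\delta(M)\leq\dim S'+\dim A_s-\sum_c\dim U_s/H_c(U_s).
\end{equation}

The pairs $(s,a)$ with $s\in S'$ and $a\in A_s$ form a constructible set of
dimension $\dim S'+\dim A_s$. Map it to $Y$ by $(s,a)\mapsto(U_s,a)$. In the
fiber over $(U,a)$, the tuple $s$ lies in the vector space
\begin{equation*}
\bigoplus_c\{v\in F_c(U):a(v,H_c(U))=0\},
\end{equation*}
which has dimension $|U|-r(U,a)$. Over $Y_f$ this dimension is
$|U|-\deg U+f$. The numbers $|U_s|$ and $\deg U_s$ are constant on $S'$, so
for some $f$ with $Y_f\neq\emptyset$,
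\begin{equation}\label{e.second_count}
\dim S'+\dim A_s\leq\dim Y_f+|U_s|-\deg U_s+f.
\end{equation}
By (\ref{e.degree}), $|U_s|-\deg U_s=\sum_c\dim U_s/H_c(U_s)$. Substituting
(\ref{e.second_count}) into (\ref{e.first_count}) gives
$\delta(M)\leq\dim Y_f+f$.
\end{proof}

\section{The Counterexamples}\label{s.examples}

Both families of examples come from the geometry of three Lagrangian
subspaces, which we review first.

\subsection{Three Lagrangians}\label{ss.lagrangians}

Let $W=L\oplus L'$ be a symplectic space of dimension $2k$, written as a sum
of two Lagrangians. Write $v=v_L+v_{L'}$ accordingly, and put
\begin{equation*}
\beta(v,w)=\go(v_L,w)=\go(v_L,w_{L'}).
\end{equation*}
Since $\go(v,w)=\beta(v,w)-\beta(w,v)$, the form $\beta$ is symmetric on any
third Lagrangian $L''$. If $L''$ is transverse to $L$ and $L'$, then it
projects isomorphically onto both, so $\beta$ is nondegenerate on $L''$. In
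that case let $v_1,\ldots,v_k$ be a $\beta$-orthogonal basis of $L''$, and put
$W_j=\langle(v_j)_L,(v_j)_{L'}\rangle$. These planes are nondegenerate and
mutually orthogonal, so
\begin{equation}\label{e.planes}
W=W_1\oplus\cdots\oplus W_k.
\end{equation}
Each $W_j$ meets each of $L$, $L'$, and $L''$ in a line.

We apply this to a general configuration of three flags in $V$, with
$L'=E^1_n$, $L=E^2_n$, and $L''=E^3_n$. The form $\beta$ is nondegenerate on
every $E^3_h$, so we can choose the basis with
$E^3_h=\langle v_1,\ldots,v_h\rangle$. The line $E^2_1$ is general in $L$, so
it is spanned by a vector $\sum_j\gamma_j(v_j)_L$ with all $\gamma_j\neq0$.

\begin{lem}\label{l.determinants}
The coefficients of the following triples are nonzero:
\begin{align*}
\phi_j&=(\vp_n,\ \vp_n,\ 2\vp_j),&&0\leq j\leq n,\\
\psi_j&=(\vp_n,\ \vp_n+\vp_1,\ \vp_j+\vp_{j-1}),&&1\leq j\leq n.
\end{align*}
\end{lem}

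\begin{proof}
Put $E^3_0=0$. Let $P=E^3_j$ in the first case and $P=E^3_{j-1}\oplus E^2_1$
in the second. Consider the map
\begin{equation*}
L\oplus L'\oplus P\longrightarrow V\oplus(E^3_j)^*,\qquad
(l,l',p)\longmapsto\bigl(l+l'-p,\ \go(l,\cdot)\bigr).
\end{equation*}
Its determinant is a $G$-invariant multilinear function of bases of $L$, $L'$,
the summands of $P$, and $E^3_j$, and it is alternating in each basis. It is
thus an invariant of weight $\phi_j$ or $\psi_j$. It is nonzero at the
configuration exactly when $\beta$ pairs $P$ and $E^3_j$ nondegenerately.

In the bases chosen above, the matrix of this pairing is triangular. Its
diagonal entries are the $\beta(v_i,v_i)$, except that in the second case the
last one is $\gamma_j\beta(v_j,v_j)$. All of them are nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{t.counterexample}}

The first $n-2$ parts of each of $\gl$, $\gm$, and $\gn$ are divisible by $q$.
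The last two parts of $\gl+\gm+\gn$ are $4q$ and $3q$. Hence
$\gl+\gm+\gn\in q\bZ^n$.

\emph{Even multiples.} Comparing parts, we have
$\gt=(q-1)\gt_0+\gt_1+\gt_2$, where
\begin{align*}
\gt_0&=\bigl((2^{n-3},1,0,0),\ (3,3,1^{n-2}),\ (3^{n-1},2)\bigr),\\
\gt_1&=\bigl((1^{n-3},0,0,0),\ (2,2,1^{n-3},0),\ (2^{n-2},1,1)\bigr),\\
\gt_2&=(\vp_n,\ \vp_2,\ \vp_n).
\end{align*}
We use the Parthasarathy-Ranga Rao-Varadarajan theorem, proved by Kumar
\cite{Ku} and Mathieu \cite{Ma}: if $\alpha$, $\eta$, and $\eta+w\alpha$ are
dominant, with $w$ in the Weyl group, then $V_{\eta+w\alpha}$ occurs in
$V_\alpha\otimes V_\eta$. In $\gt_0$ and $\gt_1$, the third weight minus the
second is $(0,0,2^{n-3},1)$ and $(0,0,1^{n-4},0,1)$ respectively. In each case
this is a permutation of the first weight. Thus $c_{\gt_0}\neq0$ and
$c_{\gt_1}\neq0$.

Up to the order of its entries, $2\gt_2$ is $\phi_2+\phi_0$. By Lemma
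\ref{l.determinants} and (\ref{e.semigroup}), $c_{2\gt_2}\neq0$. Applying
(\ref{e.semigroup}) again, $c_{N\gt}\neq0$ for all even $N$.

\emph{Odd multiples.} We show that the general configuration is obstructed.
Its second and third flags are opposite. So there is a symplectic basis
$e_1,\ldots,e_n,f_1,\ldots,f_n$, with $\go(e_i,f_j)=\delta_{ij}$, such that
\begin{equation*}
E^3_h=\langle e_1,\ldots,e_h\rangle,\qquad
E^2_h=\langle f_1,\ldots,f_h\rangle.
\end{equation*}
Let $I=\langle e_3,\ldots,e_n\rangle$. The symplectic space $W=I^\perp/I$ is
the sum of the Lagrangians $L=\langle e_1,e_2\rangle$ and
$L'=\langle f_1,f_2\rangle$. We may assume that the first flag satisfies the
following conditions:
\begin{itemize}
\item[(a)] $E^1_{n-2}\cap I^\perp=0$ and $E^1_n\cap I=0$;
\item[(b)] the Lagrangian $L''\subset W$ which is the image of
$E^1_n\cap I^\perp$ is transverse to $L$ and $L'$.
\end{itemize}
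Indeed, these conditions define an open set of flags, and it contains the flag
$E^1_h=\langle e_i+f_i:i>n-h\rangle$.

We compute the contribution to $\deg I$ of a column of length $h$. Write
$h_+=\max(h-2,0)$.
\begin{itemize}
\item For a column of $\gn$, we have $\dim(I\cap E^3_h)=h_+$ and
$I\subset(E^3_h)^\perp$. The contribution is $h_+$.
\item For a column of $\gm$, we have $I\cap E^2_h=0$, and
$I\cap(E^2_h)^\perp$ has codimension $h_+$ in $I$. The contribution is $-h_+$.
\item For a column of $\gl$, condition (a) shows that $I\cap E^1_h=0$ and that
$I\cap(E^1_h)^\perp$ has codimension $\min(h,n-2)$ in $I$. The contribution is
$-\min(h,n-2)$.
\end{itemize}
Summing over all columns,
\begin{align*}
\deg I&=(\gn_3+\cdots+\gn_n)-(\gm_3+\cdots+\gm_n)-(\gl_1+\cdots+\gl_{n-2})\\
&=\bigl(3q(n-3)+2q-1\bigr)-\bigl(q(n-3)+q-1\bigr)-\bigl(2q(n-3)+q\bigr)=0.
\end{align*}

Next we find the marks of $W$. For any subspace $F\subset V$ we have
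$(F\cap I^\perp+I)^\perp=F^\perp\cap I^\perp+I$, so $H_c(W)=F_c(W)^\perp$ for
all $c$. All $3q$ columns of $\gn$ have length at least $2$, and for them
$F_c(W)=L$. Likewise $F_c(W)=L'$ for all $3q$ columns of $\gm$. The first
column of $\gl$ has length $n$, and for it $F_c(W)=L''$. The other columns of
$\gl$ have length at most $n-2$, so for them $F_c(W)=0$ and $H_c(W)=W$, by
(a).

By (b), we can decompose $W=W_1\oplus W_2$ as in (\ref{e.planes}). For $6q+1$
columns, $F_c(W_1)=H_c(W_1)$ is a line. For all others, $F_c(W_1)=0$ and
$H_c(W_1)=W_1$. Thus $W_1$ is symplectic, of degree $0$ and size $6q+1$. Its
preimage $U\subset I^\perp$ has degree $0$ by (\ref{e.additive}). The pair
$I\subset U$ shows that the configuration is obstructed.

With respect to $N\gt$, the subspaces $I$ and $U$ still have degree $0$, and
$U/I$ is symplectic of size $N(6q+1)$. By Proposition \ref{p.necessary},
$c_{N\gt}=0$ for all odd $N$. \qed

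\subsection{Proof of Proposition \ref{p.threshold}}

Since $\sum_{j=1}^n(\vp_j+\vp_{j-1})=(2n-1,2n-3,\ldots,1)$, we have
\begin{equation*}
n\gt=\sum_{j=1}^n\psi_j+\frac{n-1}{2}\sum_{j=1}^n(\phi_j+\phi_{j-1}).
\end{equation*}
By Lemma \ref{l.determinants} and (\ref{e.semigroup}), $c_{n\gt}\neq0$. As $n$
is odd, Proposition \ref{p.necessary} shows that the general configuration is
semistable and unobstructed for $\gt$.

Now let $N$ be odd, and mark $V$ by a general configuration with respect to
$N\gt$. Decompose $V=W_1\oplus\cdots\oplus W_n$ as in Section
\ref{ss.lagrangians}. The plane $W_j$ meets each of $E^1_n$ and $E^2_n$ in a
line. It meets $E^3_h$ in a line if $h\geq j$, and in $0$ otherwise. It meets
$E^2_1$ in $0$, because all $\gamma_i$ are nonzero. Hence
\begin{equation*}
|W_j|=2Nn+N(2n+1-2j),
\end{equation*}
which is odd for every $j$. Moreover
$|N\gt|-\sum_j|W_j|=N(3n^2+1)-3Nn^2=N$. By Proposition \ref{p.tutte},
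$c_{N\gt}\neq0$ implies $n\leq N$. \qed

\end{document}
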